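\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Ho}{\mathbf H}
\newcommand{\1}{\mathbf 1}
\newcommand{\sD}{\sqrt\Delta}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Stopped diffusion processes:\\ a short proof of the boundary correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a diffusion stopped when it leaves a time-dependent domain of $\R^d$, and its Euler scheme with step $\Delta$. Gobet and Menozzi proved that the weak error becomes $o(\sD)$ when the scheme is stopped at a boundary moved inward by $0.5826\ldots|n^*\sigma|\sD$. We give a short proof of this theorem. We add one explicit boundary layer term to the solution of the Dirichlet problem and sum the one-step errors of the resulting function. Neither the limit law of the overshoot of the scheme nor differentiation with respect to the domain is needed. The proof removes one smoothness assumption and gives the rate $O(\Delta^{(1+\theta)/2}\log(1/\Delta))$ for data of H\"older class $1+\theta$, $0<\theta<1$. It also yields the error expansion of the uncorrected scheme, and it covers the stationary case.
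\end{abstract}

\section{Introduction}

\subsection{Statement of the problem}

Let $W$ be a $d'$-dimensional Brownian motion and let $X$ solve
\[
X_t=x_0+\int_0^tb(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dW_s
\]
in $\R^d$. Bounded domains $D_t\subset\R^d$ define the time-space domain $\D=\{(t,x):0<t<T,\ x\in D_t\}$. We fix $x_0\in D_0$ and put $\tau=\inf\{t>0:X_t\notin D_t\}$. The quantity to be computed is
\begin{equation}\label{eq:u}
u(0,x_0)=\E\Big[Z_{\tau\wedge T}\,g(\tau\wedge T,X_{\tau\wedge T})+\int_0^{\tau\wedge T}Z_sf(s,X_s)\,ds\Big],
\qquad Z_s=e^{-\int_0^sk(r,X_r)\,dr}.
\end{equation}

Take $\Delta=T/m$, $t_i=i\Delta$ and independent standard Gaussian vectors $G_i\in\R^{d'}$. The Euler scheme starts from $X_0^\Delta=x_0$, $Z_0^\Delta=1$ and evolves by
\[
X^\Delta_{i+1}=X^\Delta_i+\Delta\,b(t_i,X_i^\Delta)+\sD\,\sigma(t_i,X_i^\Delta)G_{i+1},
\qquad Z^\Delta_{i+1}=Z_i^\Delta e^{-\Delta k(t_i,X_i^\Delta)}.
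\]
Let $n(t,x)$ be the unit inward normal at the point of $\partial D_t$ nearest to $x$. For a fixed $\lambda\ge0$, shrink $D_t$ to
\[
D_t^{\Delta,\lambda}=\big\{x\in D_t:\ \operatorname{dist}(x,\partial D_t)>\lambda\sD\,|n^*\sigma|(t,x)\big\},
\]
and stop the scheme at $N=m\wedge\inf\{i\ge1:X_i^\Delta\notin D_{t_i}^{\Delta,\lambda}\}$. The approximation of \eqref{eq:u} is
\[
u^\Delta_\lambda=\E\Big[Z_N^\Delta\,g(t_N,X_N^\Delta)+\Delta\sum_{i<N}Z_i^\Delta f(t_i,X_i^\Delta)\Big].
\]
For $\lambda=0$ this is the usual scheme, whose error is in general of order $\sD$. The main theorem of Gobet and Menozzi \cite{GM10} states that the error is $o(\sD)$ when $\lambda$ equals
\[
c_0=-\zeta(1/2)/\sqrt{2\pi}=0.5826\ldots
\]
Our purpose is to give a simpler proof of that theorem.

\subsection{Contribution of the paper}

The proof in \cite{GM10} finds the joint limit law of the exit time, the exit position and the rescaled overshoot of the scheme. This takes two localizations, a coupling with a Brownian motion, and estimates on exit times, overshoots and local times. The analysis is then carried over to a domain that depends on $\Delta$, and combined with a theorem on differentiation with respect to the domain \cite{CGK06}.

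All of these steps can be avoided. Let $Y$ be the distance to the shifted boundary, in units of the standard deviation of one step in the normal direction. Let $c_0+\chi(y)$ be the mean overshoot of the standard Gaussian random walk started at height $y$. We test the scheme against the function
\[
U=u+\sD\,p\,\chi(Y),\qquad\text{where } p=|n^*\sigma|\,\partial_n(u-g)\text{ near the boundary}.
\]
\begin{enumerate}
\item Where the scheme stops, $\chi$ is affine, and Taylor's formula gives $g-U\approx(c_0-\lambda)\sD\,p$. This is where $\lambda=c_0$ comes from.
\item Before the scheme stops, $\chi$ is harmonic for the Gaussian walk. So the added term creates only a small error in each step.
\item Up to a harmless term near time $T$, the one-step errors decay like the inverse square of the distance to the boundary. The logarithm of this distance is a Lyapunov function that sums them.
\end{enumerate}

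Every estimate on the scheme is thus a calculation on a single Gaussian step. We quote only classical facts: the regularity of the distance function, the linear PDE theory in Proposition~\ref{prop:pde}, and the one-dimensional renewal limit \eqref{eq:renewal}. The proof in \cite{GM10} relies on these facts too. The conclusion is stronger in two ways: it has a rate, and it does not need the assumption $n\,|n^*\sigma|\in\mathcal C^{1,2}$ made there.

\subsection{Comparison with results in the literature}

The constant $c_0$ goes back to Chernoff \cite{Che65} and Siegmund \cite{Sie79}. Broadie, Glasserman and Kou \cite{BGK97} proved the correction for one-dimensional Brownian motion with drift. For general diffusions in time-dependent domains, we know of no proof other than that of \cite{GM10}. The experiments in \cite{GM10,BA16} suggest that the corrected error is often of order $\Delta$.

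The ideas used here have precedents. Correctors built from a half-space problem are classical in transport theory \cite{BLP79}. Howison and Steinberg \cite{HS07} derived the continuity correction for barrier options by formal matched asymptotics, and $U$ is a composite expansion of that kind. Mannella \cite{Man26} recently computed the next term for one-dimensional mean exit times, also with a formal matching step. Jiang and Kennedy \cite{JK17} use the half-plane mean overshoot rigorously, to expand the Green function of a planar random walk in an analytic domain.

Counting the steps near a boundary by a discrete supersolution is a standard device; see \cite{MT04,LST23}. Here it replaces the local time estimate of \cite{GM04}. The decay in Lemma~\ref{lem:chi} also follows from Stone's renewal theorem \cite{Sto65}, and we include a direct proof. Finally, the Taylor expansion at the exit point and the use of interior Schauder estimates in Lemma~\ref{lem:u} are taken from \cite{GM10}, in condensed form. What we add is the observation that the one-step error of $U$ can be bounded directly, at the low regularity assumed in \cite{GM10}.

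\subsection{Outline of the paper}

Section~\ref{sec:not} fixes the setting. Section~\ref{sec:main} states the results and deduces them from four lemmas, which are proved in Section~\ref{sec:tech}. Section~\ref{sec:stat} treats the stationary problem.

\subsection{General notation and assumptions}\label{sec:not}

\subsubsection{Miscellaneous}

Gradients $\nabla v$ are row vectors in the space variable, $Hv$ is the Hessian, and $Lv=\nabla v\,b+\frac12\Tr(\sigma\sigma^*Hv)$. The step $\Delta$ is always small enough. Constants $C$, including those in $O(\cdot)$, may depend on the data, on $\lambda$ and on $x_0$, but not on $\Delta$ or on the current point $(t,x)$.

We write $\Ho_a$ for the parabolic H\"older spaces of \cite[Ch.~IV]{Lie96}, by default on $[0,T]\times\R^d$. The words Lipschitz and H\"older refer to the parabolic distance $\rho=|y-x|+|s-t|^{1/2}$. For $0<\theta\le1$, a function $v\in\Ho_{1+\theta}$ is bounded and Lipschitz, its gradient is bounded and $\theta$-H\"older, and
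\begin{equation}\label{eq:taylor}
|v(s,y)-v(t,x)-\nabla v(t,x)(y-x)|\le C\rho^{1+\theta}.
\end{equation}
The case $\theta=1$ is the space $\Ho_2$. Similarly, a function in $\Ho_{3+\theta}$ differs by $O(\rho^{3+\theta})$ from its Taylor polynomial of degree $3$, where time counts for two degrees.

\subsubsection{Time-space domains}

Each $D_t$ is nonempty and is the interior of its closure. We say that $\D$ is of class $\Ho_2$ if its side $\bigcup_{0\le t\le T}\{t\}\times\partial D_t$ is locally a graph $x_j=\varphi(t,(x_l)_{l\ne j})$ with $\varphi\in\Ho_2$. The signed distance to $\partial D_t$, positive in $D_t$, is then of class $\Ho_2$ near the side \cite[Section~X.3]{Lie96}.

Truncating it smoothly, we get $F\in\Ho_2$ and $r_0>0$ with the following properties. We have $F(t,x)>0$ exactly when $x\in D_t$. In the \emph{tube} $\{|F|<r_0\}$, $F$ is the signed distance, $\nabla F=n^*$, and $x-Fn\in\partial D_t$.

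\subsubsection{Diffusion processes stopped at the boundary}

We assume throughout, for some $\theta\in(0,1)$:
\begin{itemize}
\item[$(\mathbf A_\theta)$] $\D$ is of class $\Ho_2$; $b,\sigma,g,f,k\in\Ho_{1+\theta}$; and $\sigma\sigma^*\ge a_0I$ for some $a_0>0$.
\end{itemize}
These are the hypotheses of \cite{GM10}, without the additional one mentioned above. The value $\theta=1$, allowed there, implies $(\mathbf A_\theta)$ for every $\theta<1$.

Let $u(t,x)$ be the functional \eqref{eq:u} for the diffusion started from $x$ at time $t$. Let $\mathcal{PD}$ be the union of the side of $\D$ and $\{T\}\times D_T$.

\begin{prop}[Classical PDE estimates]\label{prop:pde}\leavevmode
\begin{enumerate}
\item[(i)] The function $u$ belongs to $\Ho_{1+\theta}(\bar\D)$ and equals $g$ on $\mathcal{PD}$. On $\bar\D\setminus\mathcal{PD}$ it is a classical solution of $\partial_tu+Lu-ku+f=0$.
\item[(ii)] Let $v$ be a classical solution of $\partial_sv+\frac12\Tr(\tilde aHv)+\nabla v\,\tilde b-\tilde kv=\tilde f$ in $[0,1)\times B(0,1)$, with $\tilde a\ge a_0I$. Suppose that $\sup|v|$ and the $\Ho_{1+\theta}$ norms of $\tilde a,\tilde b,\tilde k,\tilde f$ are at most $M$. Then the $\Ho_{3+\theta}$ norm of $v$ on $[0,\frac14]\times\bar B(0,\frac12)$ is bounded in terms of $M,a_0,\theta,d$.
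\end{enumerate}
\end{prop}

For (i), see \cite[Theorems 5.9, 5.10 and 6.45]{Lie96}, and \cite[Appendix~B.1]{CGK06} for the Feynman--Kac formula. Part (ii) is the interior Schauder estimate \cite[Theorems III.12.1 and IV.10.1]{LSU68}.

We extend $u$ to a function in $\Ho_{1+\theta}([0,T]\times\R^d)$ with $u(T,\cdot)=g(T,\cdot)$. To do so, flatten the side locally by $x_j\mapsto x_j-\varphi$, which preserves $\Ho_{1+\theta}$. The function $u-g$ vanishes on the side, so its odd reflection is again in $\Ho_{1+\theta}$, and it vanishes at time $T$. A partition of unity glues these local extensions.

Now define on $[0,T]\times\R^d$
\begin{equation}\label{eq:defs}
\Sigma=\max(|\nabla F\sigma|,\sqrt{a_0}),\qquad
Y=\frac{F}{\Sigma\sD}-\lambda,\qquad
p=\Sigma\,(\nabla u-\nabla g)\cdot\nabla F.
\end{equation}
In the tube, $\Sigma=|\nabla F\sigma|=|n^*\sigma|$. Hence $D_t^{\Delta,\lambda}=\{x:Y(t,x)>0\}$. The functions $1/\Sigma$ and $F/\Sigma$ are bounded and Lipschitz. The function $p$ is bounded and $\theta$-H\"older, and $p(T,\cdot)=0$.

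We call $(t,x)$ \emph{active} if $t\le T-\Delta$ and $Y(t,x)>0$. A subscript $i$ on a function means evaluation at $(t_i,X_i^\Delta)$. Since $\Delta$ is small, $(0,x_0)$ is active, and so is $(t_i,X_i^\Delta)$ for every $i<N$.

\section{Main results}\label{sec:main}

\subsection{Controls near the boundary}

Let $S$ be a random walk with standard normal steps, started at $S_0=y\in\R$. Set $\nu=\inf\{j\ge0:S_j\le0\}$ and
\[
\chi(y)=\E[-S_\nu]-c_0.
\]
The renewal theorem for the ladder heights of $S$ gives
\begin{equation}\label{eq:renewal}
\lim_{y\to+\infty}\E[-S_\nu]=c_0;
\end{equation}
see \cite{Sie79} or \cite[Chapters VIII and X]{Sie85}. Write $P\psi(y)=\E\psi(y+\xi)$, where $\xi$ is standard normal.

\begin{lem}[The boundary layer profile]\label{lem:chi}
On $(-\infty,0]$, $\chi(y)=-y-c_0$. On $(0,\infty)$, $\chi=P\chi$, $\chi$ is Lipschitz, and $|\chi(y)|\le C_j(1+y)^{-j}$ for every $j\ge0$.
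\end{lem}

At active points, errors will be measured with the weight
\[
w=\frac{\Delta}{(F+\sD)^2}.
\]

\begin{lem}[Visits to the boundary layer]\label{lem:w}
$\displaystyle\E\sum_{i<N}w_i\le C\big(\E t_N+\log(1/\Delta)\big)$.
\end{lem}

\subsection{Error expansion and boundary correction}

\begin{thm}[First order expansion]\label{thm:exp}
Under $(\mathbf A_\theta)$, for every $\lambda\ge0$,
\[
u_\lambda^\Delta-u(0,x_0)=(c_0-\lambda)\sD\;\E\Big[\1_{\tau\le T}Z_\tau\big((\nabla u-\nabla g)\cdot\nabla F\,|\nabla F\sigma|\big)(\tau,X_\tau)\Big]+o(\sD).
\]
\end{thm}

\begin{thm}[Boundary correction]\label{thm:corr}
Under $(\mathbf A_\theta)$,
\[
u_{c_0}^\Delta-u(0,x_0)=O\big(\Delta^{(1+\theta)/2}\log(1/\Delta)\big).
\]
In particular, the error is $o(\sD)$.
\end{thm}

Theorem~\ref{thm:corr} contains the main theorem of \cite{GM10}. The case $\lambda=0$ of Theorem~\ref{thm:exp} is their error expansion.

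\subsection{Proof of Theorems \ref{thm:exp} and \ref{thm:corr}}\label{sec:proof}

One step of the scheme leads from $(t,x)$ to
\[
(t',x')=\big(t+\Delta,\ x+\Delta\,b(t,x)+\sD\,\sigma(t,x)G\big),
\]
where $G$ is standard Gaussian. We write $v$ for $v(t,x)$ and $v'$ for $v(t',x')$; primes never denote derivatives. Put
\[
R=1+|G|,\qquad R_i=1+|G_i|,\qquad Qv=e^{-k\Delta}\,\E v'-v.
\]
The parabolic length of the step is at most $C\sD R$. By the Markov property, every bounded measurable $v$ satisfies
\begin{equation}\label{eq:tel}
\E[Z_N^\Delta v_N]=v_0+\E\sum_{i<N}Z_i^\Delta(Qv)_i.
\end{equation}
We apply this to
\[
U=u+\sD\,K,\qquad K=p\,\chi(Y),
\]
which is bounded for each $\Delta$. The two terms have the following one-step errors.

\begin{lem}\label{lem:u}
At every active point, $\displaystyle|Qu+\Delta f|\le C\Delta^{(1+\theta)/2}\Big(w+\frac{\Delta}{T-t}\Big)$.
\end{lem}

\begin{lem}\label{lem:K}
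At every active point, $|QK|\le C\Delta^{\theta/2}w$.
\end{lem}

\begin{proof}[Proof of the theorems]
Put $\epsilon_\Delta=\Delta^{(1+\theta)/2}\log(1/\Delta)$. By \eqref{eq:tel},
\begin{equation}\label{eq:dec}
u_\lambda^\Delta-u(0,x_0)=\sD\,K_0+\E\sum_{i<N}Z_i^\Delta(QU+\Delta f)_i+\E\big[Z_N^\Delta(g-U)_N\big].
\end{equation}
Note that $Z_i^\Delta\le C$. Since $Y_0$ is of order $\Delta^{-1/2}$, Lemma~\ref{lem:chi} shows that the first term is $O(\Delta)$. The second term is $O(\epsilon_\Delta)$ by Lemmas \ref{lem:u}, \ref{lem:K} and \ref{lem:w}, because $\sum_{i<m}\Delta/(T-t_i)\le1+\log m$.

Consider the third term. If $t_N=T$, then $(g-U)_N=0$ and $p_N=0$. Otherwise $Y_N\le0$. Wherever $Y\le0$ we have $\chi(Y)=-Y-c_0$, and therefore
\[
g-U=(c_0-\lambda)\sD\,p-\big(u-g-pF/\Sigma\big).
\]
The last bracket is $O(|F|^{1+\theta})$. In the tube, this is \eqref{eq:taylor} for $u-g$ between $x$ and the boundary point $x-Fn$. Outside the tube, the bracket is bounded and $|F|\ge r_0$.

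Moreover, $F_{N-1}>0$ and $Y_N\le0$ give $-C\sD R_N\le F_N\le C\sD$. By Jensen's inequality and Wald's identity,
\[
\E R_N^{1+\theta}\le\E R_N^2\le4\log\E\sum_{i=1}^Ne^{R_i^2/4}=4\log(C\,\E N)\le C\log(1/\Delta).
\]
So the bracket contributes $O(\epsilon_\Delta)$, and \eqref{eq:dec} becomes
\begin{equation}\label{eq:key}
u_\lambda^\Delta-u(0,x_0)=(c_0-\lambda)\sD\;\E[Z_N^\Delta p_N]+O(\epsilon_\Delta).
\end{equation}
Taking $\lambda=c_0$ proves Theorem~\ref{thm:corr}.

For Theorem~\ref{thm:exp}, apply \eqref{eq:key} with the data $(g,f)$ replaced by $(\phi,0)$, where $\phi\in\Ho_{1+\theta}$. Its right side tends to $0$, so
\[
\E[Z_N^\Delta\phi_N]\longrightarrow\E[Z_{\tau\wedge T}\,\phi(\tau\wedge T,X_{\tau\wedge T})].
\]
The function $p$ is bounded and uniformly continuous, hence a uniform limit of such $\phi$. The convergence therefore holds for $p$. Insert it in \eqref{eq:key} and recall that $p(T,\cdot)=0$.
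\end{proof}

\section{Technical results}\label{sec:tech}

We shall use twice the following consequence of \eqref{eq:taylor} for $F\in\Ho_2$:
\begin{equation}\label{eq:stepF}
F'-F=\sD\,\nabla F\sigma G+O(\Delta R^2).
\end{equation}

\subsection{Proof of Lemma \ref{lem:chi}}

For $y\le0$ we have $\nu=0$, which gives the first formula. Let $y>0$. Given $\nu$ and $S_{\nu-1}=a$, the overshoot $-S_\nu$ has the law of $\xi-a$ conditioned on $\xi\ge a$. This law has mean at most $1$ for every $a>0$. Hence $\chi$ is bounded on $(0,\infty)$. The Markov property gives $\chi=P\chi$ there. The derivative of $P\chi$ is $\E[\xi\chi(y+\xi)]$, which is bounded for $y>0$.

It remains to prove the decay. Put $\chi_+=\chi\1_{(0,\infty)}$ and $\psi=\chi_+-P\chi_+$. Then $\psi=P(\chi\1_{(-\infty,0]})$ on $(0,\infty)$ and $\psi=-P\chi_+$ on $(-\infty,0]$. Thus $\psi(y)=O(e^{-y^2/4})$ on $\R$. As tempered distributions, the Fourier transforms satisfy $\hat\psi=(1-e^{-\omega^2/2})\hat\chi_+$, and so
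\[
\omega^2e^{-\omega^2/2}\,\hat\chi_+=\frac{\omega^2}{e^{\omega^2/2}-1}\,\hat\psi.
\]
The fraction is the Fourier transform of a Schwartz function $\kappa$. Therefore $\frac{d^2}{dy^2}P\chi_+=-\kappa*\psi$, which decays faster than any power. By \eqref{eq:renewal}, $P\chi_+$ tends to $0$ at $+\infty$. Its first derivative has a limit there, which must then be $0$. Integrating twice from $+\infty$ shows that $P\chi_+$ decays faster than any power. So does $\chi_+=\psi+P\chi_+$. \qed

\subsection{Proof of Lemma \ref{lem:w}}

For a constant $A\ge1$ to be chosen, put $a=F+A\sD$ and $V=\log\max(a,A\sD/2)$. At an active point $a\ge A\sD$. Hence, with $z=(F'-F)/a$,
\[
V'-V\le\log\max(1+z,\tfrac12)\le z-\tfrac12z^2+5|z|^3,
\]
where the second inequality holds for every real $z$. By \eqref{eq:stepF}, with $C$ independent of $A$,
\[
\E z\le\frac{C\Delta}{a},\qquad
\E z^2\ge\frac{\Delta|\nabla F\sigma|^2-C\Delta^{3/2}}{a^2},\qquad
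\E|z|^3\le\frac{C\Delta^{3/2}}{a^3}\le\frac{C\Delta}{Aa^2}.
\]
We have $|\nabla F\sigma|^2\ge a_0(1-a/r_0)$, both inside and outside the tube. Since also $\sD\le a$, we obtain
\[
\E V'-V\le\Delta\Big(\frac Ca-\frac{a_0}{2a^2}+\frac{C}{Aa^2}\Big).
\]
Fix $A$ with $C/A\le a_0/8$, and use $C/a\le a_0/(8a^2)+2C^2/a_0$. With a new constant $C$, this gives
\[
\E V'-V\le C\Delta-\frac{a_0\Delta}{4a^2}\le C\Delta-\frac{a_0}{4A^2}\,w.
\]
Sum along the scheme up to time $N$. The lemma follows, because $\sup V-\inf V\le C\log(1/\Delta)$. \qed

\subsection{Proof of Lemma \ref{lem:u}}

Since $\E(x'-x)=O(\Delta)$, \eqref{eq:taylor} gives $|Qu+\Delta f|\le C\Delta^{(1+\theta)/2}$. This suffices when $F\le\sD$, for then $w\ge\frac14$.

Suppose that $F>\sD$, and set $r=c\min(F,\sqrt{T-t})$. As $F$ is bounded and Lipschitz, a small constant $c>0$ ensures that $r\le1$ and that $[t,t+r^2]\times\bar B(x,r)\subset\bar\D\setminus\mathcal{PD}$. We have $\Delta/r^2\le C(w+\Delta/(T-t))$, so it is enough to prove
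\begin{equation}\label{eq:int}
|Qu+\Delta f|\le C\Delta^{(3+\theta)/2}r^{-2}.
\end{equation}

Let $\ell(y)=u(t,x)+\nabla u(t,x)(y-x)$. For $z\in\R^d$ and $0\le s\le(T-t)/r^2$, put
\[
v(s,z)=r^{-1-\theta}\big(u(t+r^2s,x+rz)-\ell(x+rz)\big),\qquad\rho=|z|+\sqrt s.
\]
By \eqref{eq:taylor}, $|v|\le C\rho^{1+\theta}$. On $[0,1)\times B(0,1)$, $v$ solves
\[
\partial_sv+\tfrac12\Tr(\sigma\sigma^*Hv)+r\nabla v\,b-r^2kv=r^{1-\theta}\big(k\ell-f-\nabla u(t,x)\,b\big),
\]
with $\sigma,b,k,f,\ell$ evaluated at $(t+r^2s,x+rz)$. The coefficients and the right side are bounded in $\Ho_{1+\theta}$, uniformly in $t,x,r$. By Proposition~\ref{prop:pde}(ii), the Taylor polynomial $\Pi$ of $v$ of degree $3$ at the origin has bounded coefficients, and
\[
|v-\Pi|\le C\rho^{3+\theta}
\]
for $\rho\le\frac12$. This bound also holds for $\rho>\frac12$, where $|v|+|\Pi|\le C\rho^3$.

Take $(s,z)=(\Delta/r^2,(x'-x)/r)$ and multiply by $r^{1+\theta}$. We find that $u'$ equals the Taylor polynomial of $u$ of degree $3$ at $(t,x)$, evaluated at $(t',x')$, up to an error $O(\Delta^{(3+\theta)/2}r^{-2}R^{3+\theta})$. The coefficients of degrees $2$ and $3$ of this polynomial are $O(r^{\theta-2})$, hence $O(r^{-2})$. The increment $x'-x$ has mean $\Delta b$, second moments $\Delta\sigma\sigma^*+O(\Delta^2)$, and third moments $O(\Delta^2)$. Consequently
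\[
\E u'=u+\Delta(\partial_tu+Lu)+O(\Delta^{(3+\theta)/2}r^{-2}).
\]
Substituting $\partial_tu+Lu=ku-f$ and $e^{-k\Delta}=1-k\Delta+O(\Delta^2)$ gives \eqref{eq:int}. \qed

\subsection{Proof of Lemma \ref{lem:K}}

At an active point $F/\sD=\Sigma(Y+\lambda)\le C(1+Y)$, so $(1+Y)^{-2}\le Cw$. It is thus enough to show that $|QK|\le C\Delta^{\theta/2}(1+Y)^{-2}$.

Since $F/\Sigma$ is Lipschitz, $|Y'-Y|\le CR$. So either $Y'\ge Y/2$, or $1+Y+|Y'|\le CR$. In both cases Lemma~\ref{lem:chi} gives, for every $j$,
\begin{equation}\label{eq:decay}
|\chi(Y')|\le C_jR^{j+1}(1+Y)^{-j}.
\end{equation}
Write
\[
QK=\E\big[(e^{-k\Delta}p'-p)\chi(Y')\big]+p\,J,\qquad J=\E\chi(Y')-\chi(Y).
\]
As $|e^{-k\Delta}p'-p|\le C\Delta^{\theta/2}R$, the first term satisfies the required bound by \eqref{eq:decay}. To estimate $J$, put $\varepsilon=(1-\theta)/8$.

\smallskip
\emph{Case $1+Y\ge\Delta^{-\varepsilon}$.} By \eqref{eq:decay} and Lemma~\ref{lem:chi},
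\[
|J|\le C_j(1+Y)^{-j}\le C_j\Delta^{\varepsilon(j-2)}(1+Y)^{-2}.
\]
It suffices to take $j$ large.

\smallskip
\emph{Case $1+Y<\Delta^{-\varepsilon}$.} Then $(t,x)$ lies in the tube, so $\xi=\nabla F\sigma G/\Sigma$ is standard normal. Define $\eta$ by $Y'=Y+\xi+\eta$. By \eqref{eq:stepF}, and since $1/\Sigma$ is Lipschitz and $|F'|/\sD\le C\Delta^{-\varepsilon}R$,
\[
\eta=\frac{F'-F-\sD\,\nabla F\sigma G}{\Sigma\sD}+\frac{F'}{\sD}\Big(\frac1{\Sigma'}-\frac1\Sigma\Big)=O(\Delta^{1/2-\varepsilon}R^2).
\]
By Lemma~\ref{lem:chi}, $\chi(Y)=\E\chi(Y+\xi)$, and $\chi$ is the sum of a Lipschitz function and a multiple of $\1_{(-\infty,0]}$. Therefore
\[
|J|\le C\,\E|\eta|+C\,\P(|Y+\xi|\le|\eta|).
\]
The last probability is at most
\[
\P(|Y+\xi|\le\Delta^{1/2-2\varepsilon})+\P(CR^2\ge\Delta^{-\varepsilon})\le C\Delta^{1/2-2\varepsilon},
\]
because $\xi$ has a bounded density and $R$ has Gaussian tails. We conclude that
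\[
|J|\le C\Delta^{1/2-2\varepsilon}\le C\Delta^{1/2-4\varepsilon}(1+Y)^{-2}=C\Delta^{\theta/2}(1+Y)^{-2}.
\]
This proves Lemma~\ref{lem:K}, and completes the proof of Theorems \ref{thm:exp} and \ref{thm:corr}. \qed

\section{Extension to the stationary case}\label{sec:stat}

\subsection{Framework and result}

Suppose now that the data and the domain $D$ do not depend on time, that $(\mathbf A_\theta)$ holds, and that $k\ge0$. Define $u(x_0)$, $N$ and $u_\lambda^\Delta$ as before, with $T=m=\infty$. Then $u$ belongs to $\mathcal C^{1,\theta}(\bar D)\cap\mathcal C^2(D)$, solves $Lu-ku+f=0$ in $D$, and equals $g$ on $\partial D$; see \cite[Theorems 6.13 and 8.34]{GT98} and \cite[Ch.~II]{Fre85}. We extend $u$ by reflection and keep the notation \eqref{eq:defs}.

\begin{thm}[Stationary expansion and correction]
For $x_0\in D$ and $\lambda\ge0$,
\[
u_\lambda^\Delta-u(x_0)=(c_0-\lambda)\sD\;\E[Z_\tau\,p(X_\tau)]+o(\sD).
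\]
For $\lambda=c_0$, the error is $O(\Delta^{(1+\theta)/2}\log(1/\Delta))$.
\end{thm}

\subsection{Proof}

We first bound $\E t_N$. Let $\phi$ be a smooth compactly supported function that equals a large multiple of $e^{\mu x_1}$ near $\bar D$. For large $\mu$, ellipticity gives $L\phi\ge2$ on $D$. At active points, therefore,
\[
\E\phi'-\phi=\Delta L\phi+O(\Delta^{3/2})\ge\Delta.
\]
Summing up to $N\wedge j$ and letting $j\to\infty$ gives $\E t_N\le2\sup|\phi|$.

Since $\E N<\infty$ and $Z_i^\Delta\le1$, dominated convergence justifies \eqref{eq:tel} and the summation in Lemma~\ref{lem:w}. Lemma~\ref{lem:u} holds without the term $\Delta/(T-t)$: take $r=cF$ in its proof. Lemmas \ref{lem:chi} and \ref{lem:K} are unchanged. The argument of Section~\ref{sec:proof} now applies as written, with $\E N\le C/\Delta$ and without the case $t_N=T$. \qed

\section{Conclusion}

The boundary correction follows from one telescoping sum, once the mean overshoot of the Gaussian walk has been added to the solution of the PDE. For data in $\Ho_2$, Theorem~\ref{thm:corr} gives an error $O(\Delta^{1-\varepsilon})$ for every $\varepsilon>0$. We have not proved the exact order $\Delta$ suggested by the experiments in \cite{GM10}. The joint limit law of \cite{GM10}, which also holds for some degenerate diffusions, is a separate result that the present argument neither uses nor reproves.

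\end{document}
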